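\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{qtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\acal}{\mathcal A}
\newcommand{\bcal}{\mathcal B}
\newcommand{\dcal}{\mathcal D}
\newcommand{\rcal}{\mathcal R}
\newcommand{\ucal}{\mathcal U}
\newcommand{\vcal}{\mathcal V}
\newcommand{\bb}{\mathfrak b}
\newcommand{\sss}{\mathfrak s}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rest}{\mathord{\restriction}}

\begin{document}

\title[Countably compact extensions of ground model spaces]
{Nagata's conjecture and countably compact extensions of ground model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
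Nagata's conjecture, that $M$-spaces embed as closed subspaces in
products of a countably compact and a metric space, is false. Soukup
nevertheless found a c.c.c.\ extension in which every first countable
regular ground model space embeds in a first countable, countably
compact regular space, and hence is not a counterexample.

We show that this embedding property implies a Ramsey property of the
extension. For proper extensions whose reals are generated by
$\omega_1$ reals, the two properties are equivalent. In every proper
extension with the Ramsey property, Nagata's conjecture holds for
\emph{all} ground model spaces, first countable or not. In ZFC it holds
for all spaces of weight less than $\min(\bb,\sss)$, and neither
cardinal can be omitted from this bound. Our embeddings preserve the
Tychonoff property, which answers a question of Bardyla, Nyikos and
Zdomskyy.
\end{abstract}

\maketitle

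\section{Introduction}

An \emph{$M$-space} is a topological space $X$ having open covers
$\ucal_0,\ucal_1,\dots$ such that
\begin{enumerate}[(i)]
\item each $\ucal_{n+1}$ is a star-refinement of $\ucal_n$;
\item for each $x\in X$, every sequence with $x_n\in St(x,\ucal_n)$ has
a cluster point.
\end{enumerate}
The conjecture of Nagata \cite{N} says that such a space embeds as a
closed subspace in $S\times M$, for some countably compact $S$ and
metric $M$.

A \emph{countably-compactification} of $X$ is a countably compact space
in which $X$ is dense and in which the closed countably compact subsets
of $X$ remain closed. Morita \cite{Mo} proved that a Tychonoff
$M$-space satisfies the conjecture exactly when it has a Tychonoff
countably-compactification. Counterexamples were then found by Burke
and van Douwen \cite{BvD} and by Kato \cite{K}.

Forcing changes the picture. In a generic extension $W$ of $V$, a space
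from $V$ carries the topology generated by its old open sets.

\begin{qtheorem}[Soukup, \cite{S}]
Some c.c.c.\ poset of size $2^\omega$ forces that each first countable
regular ground model space is dense in a first countable, countably
compact regular space.
\end{qtheorem}

Such an extension is a countably-compactification, and also a maximal
first countable extension in the sense of \cite{TT}. Soukup deduced
Nagata's conjecture for the first countable regular spaces of the ground
model. He also obtained the embedding from $\bb=\sss=\cc$ for spaces of
size $<\cc$; see also \cite{BZ}.

Bardyla, Nyikos and Zdomskyy \cite{BNZ} showed that $\bb=\sss=\cc$ is
equivalent to the embedding statement for first countable regular spaces
of weight $<\cc$. They proved the Tychonoff version from $\bb=\cc$ and
the existence of a $P_\cc$-point, and asked whether $\bb=\sss=\cc$
suffices. Theorem \ref{tm:tych} shows that it does.

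Our main purpose is to find out which extensions satisfy Soukup's
theorem. A set $H\subseteq\omega$ is \emph{almost homogeneous} for
$c:[\omega]^3\to2$ if $c$ is constant on $[H\setminus m]^3$ for some
$m$. The relevant notions are these:
\begin{itemize}
\item $W$ is \emph{Ramsey over $V$} if, in $W$, every infinite subset of
$\omega$ has an infinite subset which is almost homogeneous for all
colourings $c:[\omega]^3\to2$ from $V$.
\item $W$ is \emph{$\omega_1$-generated} if it contains reals $r_\alpha$,
$\alpha<\omega_1$, such that each real of $W$ is the image of some
$r_\alpha$ under a Borel function coded in $V$.
\end{itemize}
The second condition holds if $W\models\mathrm{CH}$. It also holds if
$W$ is a c.c.c.\ extension and each of its reals lies in one of
$\omega_1$ models $V[r_\alpha]$, as in Soukup's model.

In Theorem \ref{tm:main} we prove that an $\omega_1$-generated proper
forcing extension satisfies the conclusion of Soukup's theorem \emph{if
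and only if} it is Ramsey over $V$. The Tychonoff property and
zero-dimensionality can then be preserved as well. The Ramsey property
is necessary in every generic extension.

For Nagata's conjecture, neither $\omega_1$-generation nor first
countability is needed. By Theorem \ref{tm:nagata}, in a proper forcing
extension which is Ramsey over $V$, \emph{every} ground model space has
a countably-compactification and \emph{every} ground model space that is
an $M$-space satisfies the conjecture. The same holds in ZFC for all
spaces of weight $<\min(\bb,\sss)$. Theorem \ref{tm:sharp} shows that
neither $\bb$ nor $\sss$ can be left out of this bound.

For $M$-spaces our countably-compactification is Hausdorff, regular or
Tychonoff whenever the space is. For general regular spaces it is
Hausdorff, and a familiar example of weight $\omega_1$ shows that one
cannot ask for more.

\begin{proposition}
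The deleted Tychonoff plank has no regular countably-compactification.
\end{proposition}

\begin{proof}
Let $S$ be a regular countably compact space containing the plank, and
let $y$ be a cluster point of the points $(\omega_1,n)$. Then $y$ is not
in the plank. For each open $O\ni y$ there is $\alpha<\omega_1$ such
that $(\alpha,n)\in O$ for infinitely many $n$, so $\overline O$ meets
$F=\omega_1\times\{\omega\}$. By regularity $y\in\overline F$. Thus $F$,
which is countably compact and closed in the plank, is not closed in
$S$.
\end{proof}

Two points remain open. We cannot remove $\omega_1$-generation from the
equivalence; a remark in Section 2 relates this to Nyikos's problem.
Also, when $\sss<\bb$, we do not know whether the least weight of a
counterexample to Nagata's conjecture must be $\sss$.

Regular, Tychonoff and zero-dimensional spaces are $T_1$; otherwise no
separation axiom is assumed. Properness is used only through the fact
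that each countable subset of $V$ in $W$ is contained in a set that is
countable in $V$.

\section{Countably compact extensions of first countable spaces}

\begin{theorem}\label{tm:tych}
Assume $\bb=\sss=\cc$. Then each first countable Tychonoff space of
weight $<\cc$ is dense in a first countable, countably compact Tychonoff
space.
\end{theorem}

We first set up a construction that also serves for the forcing theorem.
The formula for the neighbourhoods of a new point comes from \cite{S}.
Here we allow rational indices, and we record each neighbourhood as a
countable family of open subsets of the original space.

Let $X$ be first countable. According as we treat $X$ as a regular, a
Tychonoff or a zero-dimensional space, let $(\Lambda,\prec)$ be
\[
(\omega,<),\qquad(\mathbb Q\cap[0,\infty),<),\qquad(\omega,\le).
\]
For $x\in X$ fix a base $\{U(x,q):q\in\Lambda\}$ of open neighbourhoods
such that $\overline{U(x,q')}\subseteq U(x,q)$ whenever $q\prec q'$. Let
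$\bcal$ be the family of all these sets.

We may assume $|\bcal|\le w(X)+\omega$. Indeed, choose the sets
$U(x,n)$, $n\in\omega$, from a suitable base of size $w(X)$. In the
Tychonoff case make $U(x,n+1)$ completely separated from
$X\setminus U(x,n)$, and interpolate with the level sets of a separating
function that depends only on these two sets.

For $\ucal,\vcal\subseteq\bcal$ write $\ucal\sqsubseteq\vcal$ if each
member of $\ucal$ is contained in a member of $\vcal$, and
$\ucal\perp\vcal$ if $\bigcup\ucal\cap\bigcup\vcal=\emptyset$. A
\emph{germ} is a system $y=\langle\ucal(y,q):q\in\Lambda\rangle$ of
nonempty countable subfamilies of $\bcal$ such that
$\ucal(y,q')\sqsubseteq\ucal(y,q)$ for $q\le q'$. We identify $x\in X$
with the germ $\ucal(x,q)=\{U(x,q)\}$.

Germs $y,z$ are \emph{apart} if $\ucal(y,m)\perp\ucal(z,m)$ for some
$m\in\omega$. We say that $y$ \emph{decides} $z$ if for all $q\prec q'$
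there is $m\in\omega$ with
\[
\ucal(y,m)\sqsubseteq\ucal(z,q)\quad\text{or}\quad
\ucal(y,m)\perp\ucal(z,q').
\]
Every germ decides itself. A set $Y\supseteq X$ of germs is
\emph{coherent} if any two distinct members are apart and decide each
other. The set $X$ is coherent, and so is the union of a chain of
coherent sets. For coherent $Y$ and $z\in Y$ put
\[
O(z,q)=\{y\in Y:\ucal(y,m)\sqsubseteq\ucal(z,q)\text{ for some }m\}.
\]

\begin{lemma}\label{lm:top}
The sets $O(z,q)$ are open neighbourhood bases for a first countable
topology on $Y$, in which $X$ is a dense subspace. This topology is
regular, Tychonoff or zero-dimensional, according to the choice of
$(\Lambda,\prec)$. A coherent subset of $Y$ is a subspace of $Y$.
\end{lemma}

\begin{proof}
Clearly $z\in O(z,q)$. If $\ucal(y,m)\sqsubseteq\ucal(z,q)$, then
$O(y,m)\subseteq O(z,q)$. If $\ucal(y,m)\perp\ucal(z,q)$, then
$O(y,m)\cap O(z,q)=\emptyset$. So we obtain a first countable Hausdorff
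topology, and $\overline{O(z,q')}\subseteq O(z,q)$ for $q\prec q'$. This
gives the required separation property; in the Tychonoff case, argue as
in Urysohn's lemma. Finally, $O(z,q)\cap X=\bigcup\ucal(z,q)$, and
whether $y\in O(z,q)$ does not depend on $Y$.
\end{proof}

Call an injective sequence $D=\langle d_k:k\in\omega\rangle$ in $Y$
\emph{ready} if it has no cluster point in $Y$ and each $O(z,q)$
contains either almost all or only finitely many of its terms. We need
two kinds of auxiliary functions.

For $z\in Y$ and $q\prec q'$, let $f_{D,z,q,q'}(k)$ be the least $m$
such that
\[
\begin{cases}
\ucal(d_k,m)\sqsubseteq\ucal(z,q)&\text{if }d_k\in O(z,q),\\
\ucal(d_k,m)\perp\ucal(z,q')&\text{if }d_k\notin O(z,q).
\end{cases}
\]

Next let $D$ and $E=\langle e_k:k\in\omega\rangle$ be ready, with almost
disjoint ranges. Fix $j_0$ such that their tails from $j_0$ on are
disjoint, and consider only indices $\ge j_0$. Let $u(k)\in\omega$ be
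least such that $O(d_k,u(k))$ contains no $e_l$ and $O(e_k,u(k))$
contains no $d_l$. Let $f_{D,E}(k)$ be the least $m>u(k)$ such that, for
$j_0\le i\le k$,
\[
\ucal(e_k,m)\perp\ucal(d_i,u(i)+1)\quad\text{and}\quad
\ucal(d_k,m)\perp\ucal(e_i,u(i)+1).
\]
It exists by coherence. Considering $k\le l$ and $l\le k$ separately, we
get
\begin{equation}\label{eq:sep}
\ucal(d_k,f_{D,E}(k))\perp\ucal(e_l,f_{D,E}(l))
\qquad(k,l\ge j_0).
\end{equation}

\begin{lemma}\label{lm:step}
Let $\dcal$ be a family of ready sequences in $Y$ with pairwise almost
disjoint ranges. Suppose that $g\in\omega^\omega$ eventually dominates
all the functions $f_{D,z,q,q'}$ and $f_{D,E}$, where $D,E\in\dcal$ and
$D\ne E$. Define germs $y_D$ by
\[
\ucal(y_D,q)=\bigcup\{\ucal(d_k,g(k)+q):k\in\omega,\ k\ge q\}.
\]
Then $Y\cup\{y_D:D\in\dcal\}$ is coherent, and each $D\in\dcal$
converges to $y_D$.
\end{lemma}

\begin{proof}
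We have $d_k\in O(y_D,j)$ for $k\ge j$, which will give the convergence.
Note also that
\begin{equation}\label{eq:tail}
\ucal(y_D,j)\sqsubseteq\bigcup_{k\ge j}\ucal(d_k,g(k)).
\end{equation}

\begin{claim}\label{cl:one}
The germ $y_D$ decides every $z\in Y$.
\end{claim}

\begin{proof}
Let $q\prec q'$. Since $D$ is ready and $g$ dominates $f_{D,z,q,q'}$,
either $\ucal(d_k,g(k))\sqsubseteq\ucal(z,q)$ for almost all $k$, or
$\ucal(d_k,g(k))\perp\ucal(z,q')$ for almost all $k$. Now apply
\eqref{eq:tail}.
\end{proof}

\begin{claim}\label{cl:two}
Let $t\in Y$, or $t=y_E$ with $E\ne D$. There is $j$ such that
$\ucal(t,j)\perp\ucal(d_k,g(k))$ for all $k\ge j$.
\end{claim}

\begin{proof}
\emph{Case 1: $t\in Y$.} Some $O(t,q)$ contains only finitely many
$d_k$. Use the fact that $g$ dominates $f_{D,t,q,q+1}$.

\emph{Case 2: $t=y_E$.} Use \eqref{eq:sep}, and \eqref{eq:tail} for $E$.
\end{proof}

Take $t$ and $j$ as in Claim \ref{cl:two}. By \eqref{eq:tail}, $t$ and
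$y_D$ are apart. It remains to check that $t$ decides $y_D$, so let
$q\prec q'$. By coherence or by Claim \ref{cl:one}, $t$ decides each
$d_k$. If $\ucal(t,m)\sqsubseteq\ucal(d_k,g(k)+q)$ for some $m$ and some
$k\ge q$, then $\ucal(t,m)\sqsubseteq\ucal(y_D,q)$. Otherwise there is
$m\ge j$ with $\ucal(t,m)\perp\ucal(d_k,g(k)+q')$ for the finitely many
$k$ with $q\le k<j$. The same holds for $k\ge j$ by the choice of $j$.
Hence $\ucal(t,m)\perp\ucal(y_D,q')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:tych}]
There are at most $\cc$ sequences of germs. List them in type $\cc$,
each appearing cofinally often. We build a continuous increasing chain
of coherent sets $Y_\alpha$, $\alpha<\cc$, starting with $X$ and adding
at most one point at each step.

Suppose that the $\alpha$th sequence is injective, lies in $Y_\alpha$
and has no cluster point there. There are fewer than $\cc$ distinct
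families $\ucal(z,q)$ with $z\in Y_\alpha$. The sets $O(z,q)$, and for
fixed $D$ the functions $f_{D,z,q,q'}$, depend only on these families.
So $\sss=\cc$ gives a ready subsequence $D$, and $\bb=\cc$ lets us apply
Lemma \ref{lm:step} to $\{D\}$. Put $Y_{\alpha+1}=Y_\alpha\cup\{y_D\}$.
In all other cases add nothing.

Since $\cc=\bb$ is regular, the union of the chain is countably compact.
Lemma \ref{lm:top} gives its other properties.
\end{proof}

We turn to generic extensions. Relations and functions on countable
recursive sets are regarded as reals. For a real $r\in W$, let
$\rcal(r)$ be the set of reals that are arithmetical in $r\oplus x$ for
some real $x\in V$. Call a set $\rcal$ of reals \emph{small} if, in $W$,
one function eventually dominates all functions in $\rcal$, and one
infinite subset of $\omega$ is split by no set in $\rcal$.

\begin{theorem}\label{tm:main}
Let $W$ be an $\omega_1$-generated proper forcing extension of $V$. The
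following are equivalent in $W$.
\begin{enumerate}[(a)]
\item $W$ is Ramsey over $V$.
\item $\rcal(r)$ is small for every real $r$.
\item Every first countable regular space $X\in V$ is dense in a first
countable, countably compact regular space $Y$. If $X$ is Tychonoff or
zero-dimensional in $V$, then $Y$ can be chosen with the same property.
\item Every first countable zero-dimensional space $X\in V$ embeds in a
first countable, countably compact Hausdorff space.
\end{enumerate}
The implications
$\mathrm{(c)}\Rightarrow\mathrm{(d)}\Rightarrow\mathrm{(a)}
\Rightarrow\mathrm{(b)}$ hold in every generic extension.
\end{theorem}

A c.c.c.\ poset of size $2^\omega$ preserves CH, so we obtain:

\begin{corollary}
Assume CH. A c.c.c.\ poset of size $2^\omega$ witnesses Soukup's theorem
if and only if it forces the extension to be Ramsey over $V$.
\end{corollary}

The implication (c)$\Rightarrow$(d) is trivial. We divide the rest of
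the proof into four lemmas. The first uses the following result.

\begin{qtheorem}[Kubi\'s and Szeptycki, \cite{KS}]
Let $Y$ be sequentially compact, of character $<\bb$, and let
$F:[A]^n\to Y$ with $A\subseteq\omega$ infinite. There are an infinite
$H\subseteq A$ and $y\in Y$ such that each neighbourhood of $y$ contains
the image of $[H\setminus m]^n$ for some $m$.
\end{qtheorem}

\begin{lemma}\label{lm:nec}
In every generic extension, \textup{(d)} implies \textup{(a)}.
\end{lemma}

\begin{proof}
Let $W$ be obtained by forcing with $P$. Work first in $V$, and fix a
regular $\lambda>2^{|P|+\omega}$. Split the ordinals below $\lambda$ of
countable cofinality into stationary sets $S_c$, one for each
$c:[\omega]^3\to2$. For each such ordinal $\delta$, let $\acal_\delta$
be a maximal almost disjoint family of cofinal subsets of $\delta$ of
order type $\omega$.

The space $X$ has the isolated points $\lambda\times[\omega]^3$. In
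addition, for $\delta\in S_c$, $T\in\acal_\delta$ and $i<2$, it has a
point $x_{T,i}$ with basic neighbourhoods
\[
\{x_{T,i}\}\cup\bigl((T\setminus a)\times c^{-1}(i)\bigr),
\qquad a\text{ finite}.
\]
Distinct sets $T$ are almost disjoint, so $X$ is first countable and
zero-dimensional.

In $W$, let $Y\supseteq X$ be as in (d), and let $A\subseteq\omega$ be
infinite. For each $\alpha<\lambda$, apply the quoted theorem to the map
$s\mapsto(\alpha,s)$ on $[A]^3$, obtaining $H_\alpha\subseteq A$ and
$y_\alpha\in Y$. As $\lambda$ is regular and larger than $\cc$ in $W$,
one set $H$ equals $H_\alpha$ for unboundedly many $\alpha$. Since
$|P|<\lambda$, these $\alpha$ include an unbounded set $E\in V$.

Suppose that $H$ is not almost homogeneous for some $c\in V$. Then for
$\alpha\in E$ the point $y_\alpha$ lies in the closure of
$\{\alpha\}\times c^{-1}(i)$ for both $i<2$. In $V$ choose a limit point
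$\delta\in S_c$ of $E$, and $T\in\acal_\delta$ with $T\cap E$ infinite.
Let $y$ be a cluster point of
$\langle y_\alpha:\alpha\in T\cap E\rangle$. Each neighbourhood of $y$
meets $\{\alpha\}\times c^{-1}(i)$ for infinitely many $\alpha\in T$, so
it meets every neighbourhood of $x_{T,i}$. As $Y$ is Hausdorff,
$x_{T,0}=y=x_{T,1}$, which is absurd.
\end{proof}

The next argument adapts Blass's treatment of almost homogeneous sets
\cite{Bl} and Jockusch's coding of the Turing jump by a colouring of
triples \cite{J}.

\begin{lemma}\label{lm:ramsey}
In every generic extension, \textup{(a)} implies \textup{(b)}.
\end{lemma}

\begin{proof}
Let $r\in2^\omega$. Identify $\omega$ with $2^{<\omega}$ and apply (a)
to $\{r\rest n:n\in\omega\}$. We obtain an infinite
$N=N(r)\subseteq\omega$ which is almost homogeneous for every
$2$-colouring of triples $n_0<n_1<n_2$ that is given by a ground model
function of $(r\rest n_0,r\rest n_1,r\rest n_2)$.

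Let $x\in V$, and let $f\in\omega^\omega$ be computable from the jump
$(r\oplus x)'$. By the limit lemma, $f(k)=\lim_nf_n(k)$, where $f_n(k)$
is computed from $k$, $r\rest n$ and $x$. Colour a triple according to
whether
\[
f_{n_1}(k)=f_{n_2}(k)\le n_1\qquad\text{for all }k\le n_0.
\]
For fixed $n_0$ this holds once $n_1$ is large, so it holds for all
triples from a tail of $N$. Letting $n_2\to\infty$, we get
$f(k)=f_{n_1}(k)\le n_1$ for $k\le n_0$, whenever $n_0<n_1$ lie in that
tail. Two things follow:
\begin{enumerate}[(1)]
\item $f$ is computable from $r\oplus N\oplus x$;
\item $f$ is eventually dominated by the function that sends $k$ to the
second element of $N\setminus k$.
\end{enumerate}
If $f$ is the characteristic function of a set $B$, then colouring a
triple by whether $f_{n_1}(n_0)=1$ also shows that
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item $B$ does not split $N$.
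\end{enumerate}

Now put $r_0=r$, $r_{i+1}=r_i\oplus N(r_i)$ and $s=\bigoplus_ir_i$. By
(1) and induction, the $i$th jump of $r\oplus x$ is computable from
$r_i\oplus x$. So each member of $\rcal(r)$ is computable from
$s\oplus x$ for some $x\in V$. By (2) and (3) for $s$, the set
$\rcal(r)$ is small.
\end{proof}

\begin{lemma}\label{lm:borel}
If $W$ is an $\omega_1$-generated proper forcing extension satisfying
\textup{(b)}, then its reals are the union of an increasing chain
$\langle\rcal(t_\alpha):\alpha<\omega_1\rangle$.
\end{lemma}

\begin{proof}
Any countably many reals are computable from one real, and $\omega_1$ is
preserved. So it suffices to find, for each $r\in2^\omega$ and
$\xi<\omega_1$, a real $s$ with the following property: whenever
$\langle B_n:n\in\omega\rangle$ is a sequence of
$\boldsymbol\Sigma^0_{1+\xi}$ sets coded in $V$, the set
$\{n:r\in B_n\}$ belongs to $\rcal(s)$.

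For $\zeta\le\xi$, regard $K_\zeta=2^\omega\times(\omega^\omega)^\zeta$
as a closed subset of $\omega^\omega$ by a coding fixed in $V$.
Recursively put
$s_\zeta=(r,\langle g_\eta:\eta<\zeta\rangle)\in K_\zeta$, and choose
$g_\zeta$ dominating $\rcal(s_\zeta)$.

By recursion on $\zeta$ we define \emph{in $V$} a map taking each code
for a $\boldsymbol\Sigma^0_{1+\zeta}$ set $B\subseteq2^\omega$ to a code
for an $F_\sigma$ set $B'\subseteq K_\zeta$, so that
\[
r\in B\iff s_\zeta\in B'.
\]
For $\zeta=0$ take $B'=B$. For $\zeta>0$, since countable unions of
$F_\sigma$ sets are $F_\sigma$, we need only treat the complement of a
$\boldsymbol\Sigma^0_{1+\eta}$ set $C$ with $\eta<\zeta$. Write
$C'=\bigcup_n[T_n]$, where the $T_n$ are trees. Then $r\notin C$ if and
only if for each $n$ there is $m$ with $s_\eta\rest m\notin T_n$. In
that case the least such $m$, as a function of $n$, belongs to
$\rcal(s_\eta)$. Consequently
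\[
r\notin C\iff\exists k\ \forall n\quad
s_\eta\rest(g_\eta(n)+k)\notin T_n.
\]
The right side is an $F_\sigma$ condition on $s_\zeta$, and its code
depends only on that of $C'$. This completes the recursion.

Finally, $\{n:r\in B_n\}=\{n:s_\xi\in B_n'\}\in\rcal(s_\xi)$.
\end{proof}

The last lemma completes the proof of Theorem \ref{tm:main}. We state it
for chains of any uncountable regular length.

\begin{lemma}\label{lm:chain}
Let $W$ be a proper forcing extension, and let $\lambda$ be regular and
uncountable in $W$. Suppose that the reals of $W$ are the union of an
increasing chain $\langle\rcal_\alpha:\alpha<\lambda\rangle$ of small
sets, each containing the reals of $V$ and closed under finite joins and
arithmetical definability. Then \textup{(c)} holds.
\end{lemma}

\begin{proof}
Choose the sets $U(x,q)$ in $V$; they keep their properties in $W$. Let
$I$ be $\Lambda$ or $\omega\times\Lambda$. Say that a system
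$\langle\ucal_i:i\in I\rangle$ of countable subfamilies of $\bcal$ has
\emph{level} $\le\alpha$ if there are $e:\omega\to\bcal$ in $V$ and
$a\subseteq I\times\omega$ in $\rcal_\alpha$ with
\[
\ucal_i=\{e(j):(i,j)\in a\}\qquad(i\in I).
\]
This applies both to germs and to sequences of germs. The points of $X$
have level $0$. By properness, every such system has some level below
$\lambda$.

Suppose that two systems have level $\le\alpha$, witnessed by $e,a$ and
$e',a'$. The relations $e(j)\subseteq e'(j')$ and
$e(j)\cap e'(j')=\emptyset$ belong to $V$. Hence the relations
$\sqsubseteq$ and $\perp$ between terms of the two systems belong to
$\rcal_\alpha$. It follows that, if $D$, $E$ and $z$ have level
$\le\alpha$, then
\[
\{k:d_k\in O(z,q)\},\qquad f_{D,z,q,q'},\qquad f_{D,E}
\]
belong to $\rcal_\alpha$ whenever they are defined. If also
$g\in\rcal_\alpha$, then $y_D$ has level $\le\alpha$.

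We construct increasing sequences of coherent sets $Y_\nu$ and of
ordinals $\alpha_\nu<\lambda$, for $\nu<\lambda$, such that every point
of $Y_\nu$ has level $\le\alpha_\nu$. Start with $Y_0=X$ and
$\alpha_0=0$. At limits take unions and suprema.

Given $Y_\nu$, choose an infinite $H$ which no set in
$\rcal_{\alpha_\nu}$ splits, and $\beta>\alpha_\nu$ with
$H\in\rcal_\beta$. Consider the injective sequences in $Y_\nu$ that have
level $\le\alpha_\nu$ and no cluster point in $Y_\nu$. Their
subsequences indexed by $H$ are ready and have level $\le\beta$. Let
$\dcal$ be a maximal family of these subsequences with pairwise almost
disjoint ranges. Take $g$ dominating $\rcal_\beta$, and let $Y_{\nu+1}$
be the coherent set given by Lemma \ref{lm:step}. Choose
$\alpha_{\nu+1}>\beta$ with $g\in\rcal_{\alpha_{\nu+1}}$.

Let $Y=\bigcup_{\nu<\lambda}Y_\nu$. An injective sequence in $Y$ lies in
$Y_\nu$ and has level $\le\alpha_\nu$ for some $\nu$. If it has no
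cluster point in $Y_\nu$, then by maximality it shares infinitely many
terms with some $D$ chosen at step $\nu$, and so it clusters at $y_D$.
Thus $Y$ is countably compact. Lemma \ref{lm:top} gives the rest.
\end{proof}

\begin{corollary}\label{cor:soukup}
Conditions \textup{(a)--(d)} hold after any finite support c.c.c.\
iteration, of length of uncountable cofinality, that cofinally often
adds dominating reals and unsplit reals. In particular, they hold in
Soukup's model.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lm:chain} to the reals of a cofinal chain of
intermediate models.
\end{proof}

\begin{remark}
Nyikos's problem asks whether ZFC gives a noncompact, separable, first
countable, countably compact regular space; see \cite{BNZ}. If
(a)$\Rightarrow$(c) held without $\omega_1$-generation, then such a
space would exist in every proper forcing extension $W$ of a model of
CH. Indeed, if $\mathfrak t=\omega_1$ in $W$, it exists by \cite{FR}.
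Otherwise $\min(\bb,\sss)>\omega_1$, so $W$ is Ramsey over $V$ by
\cite{Bl}, and one applies (c) to a ground model Franklin--Rajagopalan
space $\omega\cup\omega_1$.
\end{remark}

\section{Countably-compactifications of arbitrary spaces}

\begin{theorem}\label{tm:nagata}
Let $X$ be a topological space. Assume that either
\begin{enumerate}[(A)]
\item $w(X)<\min(\bb,\sss)$, or
\item $X\in V$, and we work in a proper forcing extension which is
Ramsey over $V$.
\end{enumerate}
Then $X$ has a countably-compactification $S$, which is Hausdorff if $X$
is regular. If $X$ is an $M$-space, then it embeds as a closed subspace
in the product of $S$ and a metric space, and $S$ is Hausdorff, regular
or Tychonoff whenever $X$ is.
\end{theorem}

Together with Corollary \ref{cor:soukup}, this removes first
countability and regularity from both applications to Nagata's
conjecture in \cite{S}.

\begin{corollary}
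In Soukup's model, Nagata's conjecture holds for every ground model
space. Under Martin's Axiom it holds for every space of weight $<\cc$.
\end{corollary}

Our space $S$ consists of ultrafilters with countable supports, like
Osipov's countably compact Hausdorff extension of a regular space
\cite{O}; compare also \cite{BBR}. The task here is to select them so
that closed countably compact sets remain closed.

\begin{proof}[Proof of Theorem \ref{tm:nagata}]
In case (A), let $\bcal$ be a base of size $<\min(\bb,\sss)$. In case
(B), let it be the ground model topology. Say that a decreasing sequence
$\langle A_m:m\in\omega\rangle$ of countable subsets of $X$
\emph{settles} $\bcal$ if each $U\in\bcal$ contains or misses some
$A_m$.

\begin{claim}\label{cl:fan}
If $\langle A^n_m:m\in\omega\rangle$ settles $\bcal$ for each $n$, then
there are an infinite $I\subseteq\omega$ and $g\in\omega^\omega$ such
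that the sets
\[
A_m=\bigcup\{A^n_{g(n)}:n\in I\setminus m\}
\]
settle $\bcal$.
\end{claim}

\begin{proof}
For $U\in\bcal$, let $f_U(n)$ be the least $m$ such that $U$ contains or
misses $A^n_m$, and let $I_U=\{n:A^n_{f_U(n)}\subseteq U\}$. It suffices
that $g$ eventually dominate every $f_U$ and that no $I_U$ split $I$. In
case (A), such $g$ and $I$ exist by the bound on $|\bcal|$.

In case (B), choose $e:\omega\to X$ in $V$ whose range covers all the
$A^n_m$, and let $r=\{(n,m,j):e(j)\in A^n_m\}$. Since $e^{-1}(U)\in V$,
both $f_U$ and $I_U$ belong to $\rcal(r)$. This set is small by Lemma
\ref{lm:ramsey}.
\end{proof}

Call $A\subseteq X$ \emph{locally finite} if each point of $X$ has a
neighbourhood meeting $A$ in a finite set. Let $S$ consist of the
ultrafilters $p$ on $X$ for which some sequence of sets $A_m\in p$
settles $\bcal$, with $A_0$ locally finite. The principal ultrafilters
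belong to $S$, and we identify them with the points of $X$. The sets
\[
O^*=\{p\in S:O\in p\},\qquad O\subseteq X\text{ open},
\]
form a base of a topology on $S$, in which $X$ is a dense subspace.

If $F\subseteq X$ is closed and countably compact, then it meets each
locally finite set in a finite set. Hence
$S\setminus F=(X\setminus F)^*$, and $F$ is closed in $S$.

\begin{claim}
$S$ is countably compact.
\end{claim}

\begin{proof}
Let $p_n\in S$, with witnesses $\langle A^n_m:m\in\omega\rangle$. Take
$I$, $g$ and $A_m$ from Claim \ref{cl:fan}. Note that $A_m\in p_n$ for
$n\in I\setminus m$.

\emph{Case 1: for some $x\in X$, every $U\in\bcal$ with $x\in U$
contains some $A_m$.} Then $\langle p_n:n\in I\rangle$ converges to $x$.

\emph{Case 2: every $x\in X$ has a neighbourhood missing some $A_m$.}
Each $A_0\setminus A_m$ is covered by finitely many locally finite sets,
so $A_0$ is locally finite. Take a free ultrafilter $u$ containing $I$,
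and put
\[
p=\{A\subseteq X:\{n:A\in p_n\}\in u\}.
\]
Then $A_m\in p$ for all $m$, so $p\in S$. By its definition, $p$ is a
cluster point of the $p_n$.
\end{proof}

Distinct points of $S$ contain disjoint countable locally finite sets.
If $X$ is regular, these are countable closed sets, so they have
disjoint open neighbourhoods (see e.g.\ \cite[Lemma 2]{O}). Then $S$ is
Hausdorff.

From now on let $X$ be an $M$-space. By Morita \cite{Mo1}, there is a
closed continuous map $f$ with countably compact fibres from $X$ onto a
metric space $M$. Thus $\langle x_n\rangle$ has a cluster point whenever
$\langle f(x_n)\rangle$ converges. In particular,
\begin{equation}\label{eq:lf}
\parbox{0.82\textwidth}{if $A$ is locally finite, then each $v\in M$ has
a neighbourhood $B$ such that $A\cap f^{-1}(B)$ is finite.}
\end{equation}

The graph of $f$ is homeomorphic to $X$. We show that it is closed in
$S\times M$. Let $(p,v)$ be a point outside it. There is an open
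$B\ni v$ such that $O=X\setminus f^{-1}(\overline B)$ belongs to $p$.
For principal $p$ this holds because $f(p)\ne v$, and for free $p$ it
follows from \eqref{eq:lf}. Then $O^*\times B$ is a neighbourhood of
$(p,v)$ that misses the graph.

Suppose next that $X$ is Hausdorff and that $A$ is countable and locally
finite. By \eqref{eq:lf}, $f\rest A$ is finite-to-one and $f(A)$ is
closed and discrete. Pull back a locally finite disjoint family of balls
about the points of $f(A)$, and separate the finitely many points of $A$
in each fibre. This gives a locally finite family of pairwise disjoint
open sets $G_x\ni x$, for $x\in A$. Applying this to the union of two
disjoint countable locally finite sets shows that $S$ is Hausdorff.

Finally, let $p\in O^*$, and choose such an $A\in p$ with
$A\subseteq O$. If $X$ is regular, shrink the $G_x$ so that
$\overline{G_x}\subseteq O$, and let $G$ be their union. Then
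$\overline G\subseteq O$ and $p\in G^*$. The open set
$(X\setminus\overline G)^*$ misses $G^*$ and contains $S\setminus O^*$.
So $S$ is regular.

If $X$ is Tychonoff, local finiteness gives a continuous
$\varphi:X\to[0,1]$ which is $1$ on $A$ and $0$ outside $O$. The map
$q\mapsto\lim_q\varphi$ is continuous on $S$, takes the value $1$ at $p$
and vanishes outside $O^*$. So $S$ is Tychonoff.
\end{proof}

Both cardinals in (A) are needed. The first example below is a variant
of the construction of Burke and van Douwen \cite{BvD}.

\begin{theorem}\label{tm:sharp}
Nagata's conjecture fails for some zero-dimensional $M$-space of weight
at most $\bb$. It is consistent that $\bb>\omega_1$ and that the
conjecture fails for a zero-dimensional $M$-space of weight $\omega_1$.
\end{theorem}

\begin{corollary}
The least weight of a counterexample to Nagata's conjecture lies between
$\min(\bb,\sss)$ and $\bb$. It equals $\bb$ if $\bb\le\sss$, and it is
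consistently equal to $\sss$ while $\sss<\bb$.
\end{corollary}

Both examples come from one lemma. A \emph{selector} is an infinite
subset of $\omega\times\omega$ with at most one point in each column
$\{n\}\times\omega$. For ultrafilters $u,p_0,p_1,\dots$ on $\omega$, put
\[
\textstyle\sum_up_n=
\{Z\subseteq\omega\times\omega:\{n:\{k:(n,k)\in Z\}\in p_n\}\in u\}.
\]

\begin{lemma}\label{lm:ex}
Let $\theta$ be regular and uncountable, and let
$Z_{\xi,h}\subseteq\omega\times\omega$ for $\xi<\theta$ and
$h\in\Gamma$. Suppose that
\begin{enumerate}[(i)]
\item for each selector $t$ there is $\xi_0<\theta$ such that
$t\cap\bigcap_{j\in a}Z_j$ is infinite for every finite
$a\subseteq(\theta\setminus\xi_0)\times\Gamma$;
\item for all $\xi<\theta$ and all free $u,p_0,p_1,\dots$, some
$Z_{\xi,h}$ does not belong to $\sum_up_n$.
\end{enumerate}
Then Nagata's conjecture fails for a zero-dimensional $M$-space of
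weight at most $|\theta\times\Gamma|$.
\end{lemma}

\begin{proof}
Let $L=(\omega\times\omega)\cup\{\infty\}$ be the metric fan: the points
of $\omega\times\omega$ are isolated, and the basic neighbourhoods of
$\infty$ omit finitely many columns. Let $F$ consist of those points of
$L\times2^{\theta\times\Gamma}$ whose first coordinate is $\infty$ and
whose second coordinate equals $1$ on
$(\theta\setminus\xi_0)\times\Gamma$ for some $\xi_0<\theta$. Every
countable subset of $F$ lies in a compact subset of $F$.

Identify $w\in\omega\times\omega$ with $(w,\chi_w)$, where
$\chi_w(j)=1$ if and only if $w\in Z_j$. Put
$X=(\omega\times\omega)\cup F\subseteq L\times2^{\theta\times\Gamma}$.
By (i), each selector has a cluster point in $F$. Let $\ucal_n$ be the
partition of $X$ into the singletons from the first $n$ columns and the
remaining set. These covers show that $X$ is an $M$-space.

Suppose that $X$ is a closed subspace of $S\times M$, with $S$ countably
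compact and $M$ metric. Let $\pi_S$ and $\pi_M$ be the projections.
Choose a free $p_n$ along which $k\mapsto\pi_S(n,k)$ converges to some
$y_n$, and a free $u$ along which $\langle y_n\rangle$ converges. Then
$\pi_S$ converges along $p=\sum_up_n$.

The set $K=\pi_M(F)$ is compact. Each open neighbourhood of $K$ contains
the images of almost all columns, since otherwise some selector would
have no cluster point in $F$. Therefore $\pi_M$ also converges along
$p$.

As $X$ is closed, $p$ converges in $X$. Its limit has first coordinate
$\infty$, and its second coordinate equals $1$ at $j$ exactly when
$Z_j\in p$. By (ii) this point is not in $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:sharp}]
For the first statement, take a $<^*$-increasing unbounded sequence
$\langle f_\xi:\xi<\bb\rangle$ of increasing functions. It is unbounded
on every infinite set. Hence the sets $\{(n,k):k\le f_\xi(n)\}$ satisfy
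(i), with $\Gamma$ a singleton. They satisfy (ii) because they meet each
column in a finite set.

For the second statement, fix $\Gamma\subseteq2^\omega$ of size
$\omega_1$. Using finite conditions, add Cohen generic functions
$\sigma_\xi$, $\xi<\omega_1$, where $\sigma_\xi(n,k)$ is a subset of
$2^k$ with at most $n$ elements. Call the resulting model $V_1$, and put
\[
Z_{\xi,h}=\{(n,k):h\rest k\in\sigma_\xi(n,k)\}.
\]
Over $V_1$ force with the finite support iteration of Hechler forcing of
length $\omega_2$. This makes $\bb>\omega_1$. We verify (i) and (ii) in
the final model.

For fixed $\xi$, any $n+1$ of the sets $Z_{\xi,h}$, with distinct
indices $h$, have finite intersection in the $n$th column. So a free
$p_n$ contains the $n$th section of $Z_{\xi,h}$ for at most $n$ values
of $h$. Thus $\sum_up_n$ contains $Z_{\xi,h}$ for only countably many
$h$, which gives (ii).

For finite $a\subseteq\omega_1\times\Gamma$, let
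\[
Z_a=\{(n,k):n<|a|\}\cup\bigcap_{j\in a}Z_j.
\]
Each infinite $A\subseteq\omega\times\omega$ in $V_1$ lies in the model
generated by the $\sigma_\xi$ with $\xi<\xi_0$, for some
$\xi_0<\omega_1$. By genericity, $A\cap Z_a$ is infinite whenever
$a\subseteq(\omega_1\setminus\xi_0)\times\Gamma$. Indeed, at any unused
point $(n,k)$ with $n\ge|a|$, a condition may set
$\sigma_\xi(n,k)=\{h\rest k:(\xi,h)\in a\}$ for each $\xi$ occurring in
$a$.

We now use the theorem of Baumgartner and Dordal \cite{BD} on eventually
narrow sequences, in the following form. If every infinite subset of a
countable set has infinite intersection with all but countably many
terms of a given $\omega_1$-sequence of subsets, then this remains true
after a finite support iteration of Hechler forcing.

Suppose that a condition $q$ forces a selector $\dot t$ to violate (i).
In $V_1$ choose, for each $\nu<\omega_1$, a finite
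$a_\nu\subseteq(\omega_1\setminus\nu)\times\Gamma$ and a condition
$q_\nu\le q$ forcing $\dot t\cap Z_{a_\nu}$ to be finite. This is
possible because a selector meets the first $|a_\nu|$ columns in a
finite set. By the c.c.c., some condition forces uncountably many
$q_\nu$ into the generic filter. This contradicts the quoted theorem,
applied to $\langle Z_{a_\nu}:\nu<\omega_1\rangle$. So (i) holds, and
Lemma \ref{lm:ex} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBR} T. Banakh, S. Bardyla and A. Ravsky, \emph{Embeddings into
countably compact Hausdorff spaces}, Ukrainian Math. J. 75 (2023),
1178--1189.

\bibitem{BNZ} S. Bardyla, P. Nyikos and L. Zdomskyy, \emph{Countably
compact extensions and cardinal characteristics of the continuum},
J. Symb. Log. (2025), doi:10.1017/jsl.2025.13; arXiv:2404.09004.

\bibitem{BZ} S. Bardyla and L. Zdomskyy, \emph{On regular separable
countably compact $\mathbb R$-rigid spaces}, Israel J. Math. (2023);
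arXiv:2007.12171.

\bibitem{BD} J. E. Baumgartner and P. Dordal, \emph{Adjoining dominating
functions}, J. Symb. Log. 50 (1985), 94--101.

\bibitem{Bl} A. Blass, \emph{Simple cardinal characteristics of the
continuum}, in: Set Theory of the Reals, Israel Math. Conf. Proc. 6,
1993; arXiv:math/9405202.

\bibitem{BvD} D. K. Burke and E. K. van Douwen, \emph{On countably
compact extensions of normal locally compact $M$-spaces}, in:
Set-Theoretic Topology, Academic Press, 1977, 81--89.

\bibitem{FR} S. P. Franklin and M. Rajagopalan, \emph{Some examples in
topology}, Trans. Amer. Math. Soc. 155 (1971), 305--314.

\bibitem{J} C. G. Jockusch, Jr., \emph{Ramsey's theorem and recursion
theory}, J. Symb. Log. 37 (1972), 268--280.

\bibitem{K} A. Kato, \emph{Solutions of Morita's problems concerning
countably-compactifications}, General Topology Appl. 7 (1977), 77--87.

\bibitem{KS} W. Kubi\'s and P. Szeptycki, \emph{On a topological Ramsey
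theorem}, Canad. Math. Bull. 66 (2023); arXiv:2111.14729.

\bibitem{Mo1} K. Morita, \emph{Products of normal spaces with metric
spaces}, Math. Ann. 154 (1964), 365--382.

\bibitem{Mo} K. Morita, \emph{Countably-compactifiable spaces}, Sci.
Rep. Tokyo Kyoiku Daigaku Sect. A 12 (1973), 7--15.

\bibitem{N} J. Nagata, \emph{A note on $M$-space and topologically
complete space}, Proc. Japan Acad. 45 (1969), 541--543.

\bibitem{O} A. V. Osipov, \emph{Countably compact Hausdorff extensions
of regular spaces}, arXiv:2612.00599.

\bibitem{S} L. Soukup, \emph{Nagata's conjecture and countably
compactifications in generic extensions}, arXiv:math/0610432.

\bibitem{TT} T. Terada and J. Terasawa, \emph{Maximal extensions of
first-countable spaces}, Proc. Amer. Math. Soc. 85 (1982), 95--99.

\end{thebibliography}

\end{document}
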